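\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}

\title{A von Staudt--Clausen Theorem for Topological Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H81; Secondary 11B68, 14H10, 53D45.}
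\keywords{Topological recursion, Hurwitz Frobenius manifolds, Bernoulli numbers, Cartier operator}

\begin{abstract}
The free energies $F_g$ of the Gaussian spectral curve are Bernoulli numbers divided by $2g(2g-2)$. We prove that the classical theorems on the denominators of Bernoulli numbers hold on every spectral curve with good ordinary reduction at a prime $p\geq 11$, for a $p$-adically normalised Bergman kernel. The number $2g(2g-2)F_g$ is $p$-integral unless $p-1$ divides $2g$. In that case it has at most a simple pole at $p$, whose residue is the $p$th power of a genus zero invariant. This follows from a statement in all genera at once: the partition function is an explicit genus zero exponential times a power series with integral coefficients. We apply these results to curves over number fields and to the primary invariants of Hurwitz Frobenius manifolds.
\end{abstract}

\maketitle
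\tableofcontents

\section{Introduction}

Consider a spectral curve $(\Sigma,x,y,B)$. It consists of a compact curve $\Sigma$, two meromorphic functions $x,y$, and a Bergman kernel $B$, that is, a symmetric bidifferential whose only singularity is a normalised double pole on the diagonal. The zeros $\cp_1,\dots,\cp_N$ of $dx$ are assumed simple, with $dy$ regular and non-zero there. Topological recursion \cite{EO} produces from these data multidifferentials $\om_{g,n}$ and free energies $F_g=\om_{g,0}$, $g\geq2$. They are integrals over $\Mbar_{g,n}$ \cite{Eyn,DOSS}. When $dy$ is a primary differential, Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin \cite{DNOPS} identified them with the invariants of Dubrovin's Frobenius structure \cite{Dub} on the Hurwitz space containing $(\Sigma,x)$.

The question behind \cite{DNOPS} is what the recursion computes on a given curve. We study its arithmetic form. If the curve is defined over a ring of integers, what are the denominators of the $F_g$, and what do they encode?

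For the Gaussian curve $x=z+1/z$, $y=1/z$, the free energy is the Euler characteristic of $\mathcal{M}_g$ \cite{HZ},
\begin{equation}\label{gauss}
F_g=\frac{\Ber_{2g}}{2g(2g-2)},
\end{equation}
where $\Ber_{2g}$ is the Bernoulli number. Here the answer is classical.

\begin{theorem}[von Staudt, Clausen, Carlitz \cite{Car}]\label{th:classical}
Let $p$ be an odd prime. If $p-1\nmid 2g$ then $\Ber_{2g}\in g\bz_{(p)}$. If $p-1\mid 2g$ then $p\,\Ber_{2g}\equiv p-1$ modulo $pg\bz_{(p)}$.
\end{theorem}

For a general curve no formula like \eqref{gauss} is known. The definition of $F_g$ involves a primitive of $y\,dx$, so even on a rational curve it allows every prime up to $6g-3$ in the denominator. We show that Theorem~\ref{th:classical} is nevertheless a general property of topological recursion.

Throughout, $p\geq11$ is a prime and $R$ is a torsion-free commutative $\bz_{(p)}$-algebra. A power series over $R[1/p]$ is \emph{integral} if its coefficients lie in $R$. It is \emph{log-integral} if it has no constant term and its exponential is integral.

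\begin{definition}\label{def:integral}
A local spectral curve consists of $N$ formal discs with centres $\cp_i$, on which $x=x(\cp_i)+z^2/2$, together with expansions
\[
\om:=y\,dx=\sum_{k\geq2}\om^i_k\,z^{k-1}dz,\qquad
B=\Big(\frac{\delta_{ij}}{(z-w)^2}+\sum_{k,l\geq1}B^{ij}_{kl}\,z^{k-1}w^{l-1}\Big)dz\,dw .
\]
It is \emph{integral} if all $\om^i_k$ and $B^{ij}_{kl}$ lie in $R$ and each $\om^i_3$ is a unit. We say that $B$ has an \emph{integral prime form} if the series $\sum_{k,l}B^{ij}_{kl}z^kw^l/(kl)$ are log-integral.
\end{definition}

The last condition does not depend on the choice of integral coordinates on the discs. We expand every form $\chi$ that is regular on the discs as $\sum_{k\geq1}\chi^i_kz^{k-1}dz$, and call it \emph{logarithmic} if its primitives $\sum_k\chi^i_kz^k/k$ are log-integral. We write $\om_{g,n}[\chi_1,\dots,\chi_n]$ for the result of applying $\sum_i\Res_{\cp_i}(\int_{\cp_i}\chi_a)\,\cdot\,$ to the $a$th variable of $\om_{g,n}$, for every $a$. For primary differentials $\chi_a$ these are the periods of $\om_{g,n}$ studied in \cite{DNOPS}.

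\begin{definition}
A \emph{Cartier lift} of $\om$ is an integral form $\eta$ with $(\eta^i_k)^p\equiv\om^i_{pk}$ modulo $p$ for all $i,k$. Given $\eta$, put
\begin{equation}\label{defY}
Y_\chi(s)=-\sum_{m\geq0}\frac{(-s)^m}{m!}\,\om_{0,m+3}[\eta,\dots,\eta,\chi],\qquad
Y(s)=Y_\eta(s)=\sum_{m\geq0}Y_ms^m .
\end{equation}
\end{definition}

Thus $\eta$ lifts the image of $y\,dx$ under the Cartier operator. It exists after adjoining $p$th roots to $R$, which does not change which elements of $R[1/p]$ are integral. The series $Y$ is the Yukawa coupling, the third derivative of the genus zero potential along the line $\om-s\eta$. Its first coefficient is
\begin{equation}\label{Y0}
Y_0=\sum_{i=1}^N\Res_{\cp_i}\frac{\eta^3}{dx\,dy}.
\end{equation}

\begin{theorem}\label{th:staudt}
Take an integral local spectral curve whose kernel has an integral prime form, and a Cartier lift $\eta$. Put $b_{2g}=2g(2g-2)F_g$ for $g\geq2$. Then every $Y_m$ lies in $R$, and the following hold.
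\begin{itemize}
\item[(i)] If $p-1\nmid 2g$ then $b_{2g}\in gR$.
\item[(ii)] If $2g=(p-1)r$ then
\[
p\,b_{2g}\equiv(1-p)\,Y_{pr-3}\pmod{pgR},\qquad p\,b_{2g}\equiv Y_{r-1}^{\,p}\pmod{pR}.
\]
\item[(iii)] If $p-1\nmid 2g$ and $\sigma$ is a lift of Frobenius to $R$, then $F_{p(g-1)+1}-\frac1p\sigma(F_g)\in R$.
\end{itemize}
In particular $(g-1)\,d_g\,F_g\in R$, where $d_g$ is the denominator of $\Ber_{2g}/2g$.
\end{theorem}

For the Gaussian curve one can take $\eta=dz/z$, and then $Y(s)=-1/(1-s)$. Parts (i) and (ii) become Theorem~\ref{th:classical}, and part (iii) becomes a case of Kummer's congruence.

Theorem~\ref{th:staudt} follows from a statement about the whole partition function
\[
Z(\chi)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\,\om_{g,n}[\chi,\dots,\chi],
\]
in which the terms with $n=0$ are included. Introduce a variable $\lambda$ and put
\[
\hbar=\lambda^p,\qquad\eps=\lambda^{p-1}.
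\]

\begin{theorem}\label{th:main}
Under the hypotheses of Theorem~\ref{th:staudt}, for every logarithmic form $\chi$,
\begin{equation}\label{main}
Z(\chi)\cdot\exp\Big(-\frac1{2\hbar^2}\int_0^\eps s^2\,Y(s)\,ds-\frac1\hbar\int_0^\eps s\,Y_\chi(s)\,ds\Big)\ \in\ 1+\lambda R[[\lambda]].
\end{equation}
\end{theorem}

So genus zero accounts for all denominators of the partition function, in every genus and to every order in $p$.

\begin{remark}
If $f'''=Y$ and $f=O(s^3)$, then $\frac12\int_0^\eps s^2Y\,ds=f(\eps)-\eps f'(\eps)+\frac12\eps^2f''(\eps)$. This is the quadratic Taylor polynomial of the genus zero potential, centred at $\om-\eps\eta$ and evaluated at $\om$. Suppose $\om=a\,d\log\varphi+dh$, with $\varphi$ an integral unit and $h$ integral. Then $\eta=a^{1/p}d\log\varphi$, and the period $a_*=a-\eps a^{1/p}$ at the centre satisfies $a_*^p\equiv a^p-\hbar^{p-1}a$. The same Artin--Schreier expression governs quantisation in characteristic $p$ \cite{BK}.
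\end{remark}

We now return to compact curves. Let $W$ be the ring of Witt vectors of $\overline{\mathbb{F}}_p$. We say that $(\Sigma,x,y)$ has \emph{good reduction} if $\Sigma$ is smooth and projective over $W$, the $\cp_i$ are $W$-points that are distinct modulo $p$, and at each of them there is an integral coordinate $z$ with $x=x(\cp_i)+z^2/2$, $y\in W[[z]]$ and $y'(0)$ a unit. A spectral curve over a number field has good reduction at almost all primes, and at almost all primes its expansions are integral in the sense of Definition~\ref{def:integral}.

\begin{theorem}\label{th:compact}
Let $(\Sigma,x,y)$ have good reduction.
\begin{itemize}
\item[(i)] If the reduction of $\Sigma$ is ordinary, for example if $\Sigma$ is rational, then $\Sigma$ has a Bergman kernel with an integral prime form. Theorems~\ref{th:staudt} and \ref{th:main} hold for this kernel.
\item[(ii)] For any reduction, and any Bergman kernel with $B^{ij}_{kl}\in W$, we have $F_g\in W$ for $2\leq g<(p-1)/2$, and
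\[
3p\,F_{(p-1)/2}\equiv\Big(\sum_{i=1}^N\Res_{\cp_i}\frac{\eta^3}{dx\,dy}\Big)^p\pmod p .
\]
\end{itemize}
\end{theorem}

On a rational curve the kernel is unique, so the results at different primes can be put together.

\begin{corollary}\label{cor:rational}
Let $x,y\in\bq(z)$ define a spectral curve, and suppose that the residues of $y\,dx$ are rational. Define $Y_m\in\bq$ by \eqref{defY}, where $\eta$ has at most simple poles and the same residues as $y\,dx$. There is an integer $D\geq1$ such that for all $g\geq2$
\[
2g(2g-2)F_g-\sum_{\substack{p\ \mathrm{prime},\ p\nmid D\\ p-1\mid 2g}}\frac{Y_{2g/(p-1)-1}}{p}\ \in\ \bz[1/D].
\]
In particular the $F_g$ with $g\geq2$ determine all the genus zero invariants $Y_m$. If $y\,dx$ is exact, or has only simple poles, then $\exp\sum_{g\geq2}\hbar^{2g-2}F_g\in\bz[1/D][[\hbar]]$.
\end{corollary}

The last statement covers all polynomial $x$ and $y$, including Painlev\'e~I and the other minimal models. Theorem~\ref{th:hurwitz} gives the corresponding bound for the denominators of primary invariants of Hurwitz Frobenius manifolds, with any number of insertions.

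Bernoulli numbers are known to occur in topological recursion for curves of hypergeometric type, where $F_g$ is a finite combination of rescaled copies of \eqref{gauss} \cite{IKT}, and at nodal degenerations \cite{CCFZ}. For general curves, the archimedean size of $F_g$ is bounded in \cite{BEG}. The arithmetic results closest to ours concern the denominators of $\psi$-class intersection numbers \cite{LX}, one-point invariants of simple singularities \cite{DYZ}, and genus zero instanton numbers \cite{KSV}. The use of Frobenius to prove integrality in a B-model goes back to \cite{KSV}, and \cite{GSWZ} applies it to formal Gaussian integrals. Hurwitz and Katz \cite{Katz75} extended the von Staudt--Clausen theorem to the Laurent coefficients of $\wp$. We know of no earlier congruences of this kind for the free energies of a general spectral curve.

The proof has two parts. The first is a new integrality property of the Witten--Kontsevich tau function, Theorem~\ref{th:WK}: it is integral wherever a single congruence between its times holds. The second is that the flow defined by the Rauch variational formula is integral and commutes with the Cartier operator. We use this flow to move the $N$ branch points until the congruence holds on all $N$ discs.

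\begin{remark}
The restriction $p\geq11$ comes from the inequality \eqref{slack}. We also need $y\,dx$ to be integral. This allows the form $y\,d\log X$, by taking the curve $(X,y/X)$. It excludes logarithmic $y$, and hence toric mirror curves.
\end{remark}

Section~\ref{sec:TR} recalls topological recursion and sets up the integral structures. Section~\ref{sec:WK} treats the Witten--Kontsevich tau function and Section~\ref{sec:rauch} the Rauch flow. Theorems~\ref{th:staudt} and \ref{th:main} are proven in Section~\ref{sec:proof}. Compact curves and Hurwitz Frobenius manifolds are the subject of Section~\ref{sec:compact}.

\section{Topological recursion and integral structures}\label{sec:TR}

\subsection{Topological recursion}
Starting from $\om_{0,2}=B$, the recursion is
\[
\om_{g,n+1}(z_0,I)=\sum_{i=1}^N\Res_{z=\cp_i}\frac{\int_{-z}^zB(z_0,\cdot)}{2(y(z)-y(-z))\,dx(z)}
\Big(\om_{g-1,n+2}(z,-z,I)+\sum\om_{g_1,|I_1|+1}(z,I_1)\,\om_{g_2,|I_2|+1}(-z,I_2)\Big).
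\]
The inner sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting the terms that contain $\om_{0,1}$. For $g\geq2$ one puts $F_g=\om_{g,1}[\om]/(2-2g)$.

Give the variables $j_1,j_3,j_5,\dots$ the weights $1,3,5,\dots$. The Witten--Kontsevich tau function is
\[
\tau(\hbar;j)=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n}\int_{\Mbar_{g,n}}\prod_{a=1}^n(2k_a-1)!!\,j_{2k_a+1}\psi_a^{k_a}=\sum_{m\geq0}\hbar^m\tau_m(j).
\]
The polynomial $\tau_m$ is homogeneous of weight $3m$, and $\tau_1=j_1^3/6+j_3/24$. The string and dilaton equations read
\begin{gather}
\frac{\partial\tau}{\partial j_1}=\hbar L\tau,\qquad L=\frac{j_1^2}2+\sum_kk\,j_{k+2}\frac{\partial}{\partial j_k},\label{string}\\
\tau(\hbar;j_1,j_3+t,j_5,\dots)=(1-\hbar t)^{-1/24}\,\tau\Big(\frac{\hbar}{1-\hbar t};j\Big).\label{dilaton}
\end{gather}

Take one set of variables $j^i=(j^i_k)$ for each disc, and regard a form $\chi$ as the point $j^i_k=\chi^i_k$. Let $\om_{(3)}$ be the form equal to $\om^i_3z^2dz$ on the $i$th disc, and put
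\[
T=\prod_{i=1}^N\tau\big(-\hbar/\om^i_3;\,j^i\big),\qquad
\be_B=\exp\Big(\frac12\sum B^{ab}_{kl}\frac{\partial^2}{\partial j^a_k\,\partial j^b_l}\Big).
\]
The graph sum of Eynard \cite{Eyn} and of \cite{DOSS} for local topological recursion is the identity
\begin{equation}\label{graph}
Z(\chi)=(\be_BT)\Big(\frac{\om-\om_{(3)}}{\hbar}+\chi\Big).
\end{equation}
It holds over any $\bq$-algebra.

The coefficient of $\hbar^m$ in $\be_BT$ is a polynomial of weight at most $3m$. Call a point $j$, with coordinates that are Laurent series in $\lambda$, \emph{admissible} if $j^i_1,j^i_3=O(\lambda^{-1})$ and $j^i_k=O(\hbar^{-1})$ for $k\geq5$. At such a point the $m$th term has order at least $2pm/5$ in $\lambda$. So $(\be_BT)(j)$ is a well-defined series $1+O(\lambda)$.

\subsection{Log-integral series}
The following facts are standard.

\begin{lemma}\label{lem:log}
Log-integral series form a $\bz_{(p)}$-module, which is preserved by substitution of integral series without constant term. If $S=\sum_{m\geq1}S_m\lambda^m/m$ is log-integral, then $S_m\in R$ and $S_{pm}\equiv S_m^p$ modulo $p$. If $\sigma$ is a lift of Frobenius to the ring of integral series which preserves the ideal of the variables, and $S$ is log-integral, then $S-\sigma(S)/p$ is integral.
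\end{lemma}

\begin{proof}
The first claim holds because $(1+X)^a$ is integral for $a\in\bz_{(p)}$. For the second, write $e^S=\prod_d(1-x_d\lambda^d)^{-1}$ with $x_d\in R$, so that $S_m=\sum_{d\mid m}d\,x_d^{m/d}$. For the third, take the logarithm of $e^{pS}/\sigma(e^S)\equiv1$ modulo $p$.
\end{proof}

Only odd indices $k,l$ occur in \eqref{graph}. By the lemma, the part of a log-integral series that is odd in a given variable is log-integral. Until the end of Section~\ref{sec:proof} we therefore discard all components of forms and kernels that have an even index. We will often use the logarithmic form over $R[w]$
\begin{equation}\label{test}
\chi(w)=\sum_{k\ \mathrm{odd}}w^kz^{k-1}dz=\frac12\,d\log\frac{1+wz}{1-wz},
\end{equation}
placed on one disc and extended by zero to the others.

\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions over $\bz_{(p)}$, and identify $j_k$ with the $k$th power sum. Let $\Gamma$ be the ring of polynomials in the $j^i_k$, $k$ odd, that lie in $\Lambda^{\otimes N}$. Equivalently, these polynomials become integral under every substitution $j^i_k=\sum_a(w^i_a)^k$. The ring $\Gamma$ contains the $j^i_k$ and the elements $\theta(j^i)$, where
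\[
\theta(j)=\frac{j_p-j_1^p}{p}.
\]

\begin{lemma}\label{lem:gaussian}
Let $B$ and $\chi$ have coefficients in a $\bq$-algebra containing $R$. The following are equivalent.
\begin{itemize}
\item[(a)] $B$ has an integral prime form and $\chi$ is logarithmic.
\item[(b)] $(\be_Bf)(0)\in R$ and $(\be_Bf)(\chi)\in R$ for all $f\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Take auxiliary variables $z^i_a$, and put $t^i_k=\sum_a(z^i_a)^k/k$ and $K=\exp\sum_{i,\,k\ \mathrm{odd}}j^i_kt^i_k$. We claim that a linear functional $\mu$ maps $\Gamma$ into $R$ if and only if $\mu(K)$ is an integral series in the $z^i_a$.

Under $j^i_k=\sum_b(w^i_b)^k$ the series $K$ becomes $\prod\big((1+z^i_aw^i_b)/(1-z^i_aw^i_b)\big)^{1/2}$, so its coefficients lie in $\Gamma$. This gives one direction. For the other, extend $\mu$ by zero to monomials containing an even power sum. Then $\mu(K)$ is the value of $\mu$ on the Cauchy kernel $\prod(1-z^i_aw^i_b)^{-1}$. The coefficients of this kernel are the products of complete symmetric functions, which span $\Lambda^{\otimes N}$. This proves the claim.

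Now
\[
(\be_BK)(\chi)=\exp\Big(\sum\chi^i_kt^i_k+\frac12\sum B^{ab}_{kl}t^a_kt^b_l\Big).
\]
So (b) says that the linear term and the quadratic term of this exponent are both log-integral. By polarisation and Lemma~\ref{lem:log}, this is (a).
\end{proof}

\section{The Witten--Kontsevich tau function}\label{sec:WK}

It follows from Kontsevich's determinant formula that $\tau_m\in\Lambda$. We need to place $\tau_m$ in a much smaller ring, in which only one division by $p$ is allowed.

\begin{theorem}\label{th:WK}
For $p\geq11$, every $\tau_m$ lies in $\bz_{(p)}[\theta,j_1,j_3,j_5,\dots]$.
\end{theorem}

\subsection{Fermionic description}
Put $\tau=\tau(1;j)$, and let $v$ be the $p$-adic valuation. Define
\[
\varphi_0=\sum_{m\geq0}a_mz^{-3m},\qquad\varphi_1=\sum_{m\geq0}\frac{1+6m}{1-6m}\,a_mz^{-3m},\qquad a_m=\frac{(6m)!}{288^m(3m)!\,(2m)!}.
\]
These are the asymptotic series of the Airy function and its derivative. They satisfy the Wronskian relation $\varphi_0(z)\varphi_1(-z)+\varphi_0(-z)\varphi_1(z)=2$. Hence the following operators on $\bq((z^{-1}))$ are inverse to each other:
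\[
Gf=\varphi_0f_{\rm even}+\varphi_1f_{\rm odd},\qquad
G^{-1}f=\big(\varphi_1(-z)f\big)_{\rm even}+\big(\varphi_0(-z)f\big)_{\rm odd}.
\]

We use the boson--fermion correspondence \cite{KR}. It identifies the Schur function $s_\nu$ with $z^{-\nu_1}\wedge z^{1-\nu_2}\wedge z^{2-\nu_3}\wedge\cdots$. An operator $X$ that raises exponents of $z$ by a bounded amount has a normally ordered action $\widehat X$ on formal sums of Schur functions. If $X$ sends each $z^n$ to a multiple of $z^{n+e}$, then $\widehat X$ lowers weight by $e$, and its matrix entries are integer combinations of those of $X$. The commutator $[\widehat X,\widehat X']$ differs from $\widehat{[X,X']}$ by a scalar. For $k>0$, multiplication by $z^k$ acts as $\alpha_k=k\,\partial/\partial j_k$.

The operator $G$ is unitriangular. Put $\mathbf G=\exp\widehat{\log G}$; its matrix entries are minors of $G$. The theorem of Kontsevich \cite{Kon}, in the form of Kac and Schwarz \cite{KS}, states that
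\begin{equation}\label{wedge}
\tau=Gz^0\wedge Gz^1\wedge Gz^2\wedge\cdots=\mathbf G\cdot1.
\end{equation}
See \cite{Zhou,BY} for the resulting Schur expansion. The use of $G$ together with $G^{-1}$ to express its coefficients follows \cite{BY}.

\begin{proposition}\label{prop:estimate}
Put $\rho(k)=(k-p-6)/(3p)$. For $n\geq0$, every Schur coefficient of $\alpha_{k_1}\cdots\alpha_{k_n}\tau$ has valuation at least $\rho(k_1)+\dots+\rho(k_n)$.
\end{proposition}

\begin{proof}
By Legendre's formula, $v(a_m)=\sum_{e\geq1}h(m/p^e)$, where $h(t)=\lfloor6t\rfloor-\lfloor3t\rfloor-\lfloor2t\rfloor$. We have $h(t+1)=h(t)+1$, $h=0$ on $[0,\frac16)$ and $h\geq1$ on $[\frac16,1)$. Hence $v(a_m)\geq\max(0,\frac mp-\frac16)$. The $m$th coefficient of $\varphi_1$ equals $a_m-\frac12(6m-5)a_{m-1}$. Therefore $G$ and $\mathbf G$ are integral, and an entry of $G$ or $G^{-1}$ that lowers exponents by $d$ has valuation at least $\frac{d-3}{3p}-\frac16$. A product of two such entries, lowering exponents by $d$ in total, has valuation at least $\rho(d)$.

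Conjugation gives
\[
\mathbf G^{-1}\alpha_k\mathbf G=\widehat{G^{-1}z^kG}+c_k
\]
for a scalar $c_k$. The entries of $G^{-1}z^kG$ from $z^n$ to $z^{n+k-d}$ have valuation at least $\rho(d)$.

Applying both sides to $1$ shows that $c_k$ is the constant term of $\alpha_k\tau$. This is an alternating sum of the coefficients in $\tau$ of the hook Schur functions of weight $k$. Let $\pi$ be the projection onto non-negative powers of $z$. For $n\geq0$, the vector $G\pi G^{-1}z^n$ is the element of $G\,\bq[z]$ of the form $z^n+O(z^{-1})$. By \eqref{wedge}, the hook coefficients of weight $k$ are therefore, up to sign, entries of $G\pi G^{-1}$ that lower exponents by $k$. So $v(c_k)\geq\rho(k)$.

We can thus write $\mathbf G^{-1}\alpha_k\mathbf G=\sum_{d\geq0}M_{k,d}$, where $M_{k,d}$ raises weight by $d-k$ and has entries of valuation at least $\rho(d)$. Then
\[
\alpha_{k_1}\cdots\alpha_{k_n}\tau=\mathbf G\sum_{d_1,\dots,d_n}M_{k_1,d_1}\cdots M_{k_n,d_n}\cdot1 .
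\]
There are no vectors of negative weight, so a term vanishes unless $\sum d_a\geq\sum k_a$. Since $\rho$ is affine and increasing, the remaining terms have $\sum\rho(d_a)\geq\sum\rho(k_a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:WK}}
The $j_k$ with $k\neq p$, together with $\theta$, are free coordinates. A polynomial that takes integral values at all points over $\overline{\bz}_p$ has integral coefficients. So it suffices to show that $\tau_m(a)\in\overline{\bz}_p$ whenever all $a_k\in\overline{\bz}_p$ and $a_p\equiv a_1^p$ modulo $p$. By \eqref{dilaton} we may change $a_3$ by any element of $\overline{\bz}_p$. We may therefore assume also that $a_{3p}=a_3^p$.

A ring homomorphism $\Lambda\to\overline{\bz}_p$ sends $j_k$ to $a'_k=\sum_{d\mid k}d\,x_d^{k/d}$, where the $x_d\in\overline{\bz}_p$ are arbitrary. We can solve successively for the $x_d$ so that $a'_k=a_k$ for all odd $k$ prime to $p$. The two congruences on $a$ allow us to achieve this for $k=p$ and $k=3p$ as well. Then $\delta=a-a'$ is integral and is supported on the odd multiples $k\geq5p$ of $p$. For these $k$,
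\begin{equation}\label{slack}
\rho(k)\geq v(k)+\frac1{p-1}.
\end{equation}
Indeed, for $v(k)=1$ it is enough to check $k=5p$, where \eqref{slack} reads $p^2-10p+6\geq0$. For $v(k)=e\geq2$ we have $\rho(k)\geq(p^{e-1}-2)/3\geq e+1$.

Taylor's formula gives the finite sum
\[
\tau_m(a)=\sum_{(n_k)}\ \prod_k\frac{\delta_k^{n_k}}{k^{n_k}\,n_k!}\cdot\Big(\prod_k\alpha_k^{n_k}\,\tau_m\Big)(a').
\]
Schur functions are integral at $a'$, and $v(n!)\leq n/(p-1)$. Every term is therefore integral by Proposition~\ref{prop:estimate} and \eqref{slack}. \qed

\section{Rauch variational formula}\label{sec:rauch}

\subsection{Moving the branch points}
Let $L_i$ be the operator $L$ of \eqref{string} in the variables $j^i$. Given a scalar $c$, a symmetric bilinear form $q$, a linear map $A$ and a kernel $B$, define for polynomials $f$
\[
\Phi[f](j)=c\,e^{q(j,j)/2}\,(\be_Bf)(Aj).
\]
We have $\be_B\,j^a_k=\big(j^a_k+\sum B^{ab}_{kl}\,\partial/\partial j^b_l\big)\be_B$. It follows that $\Phi[L_if]$ is the derivative of $\Phi[f]$ along the vector field
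\begin{equation}\label{rauch}
\begin{aligned}
\partial_i\log c&=\tfrac12B^{ii}_{11},&\qquad
\partial_i(Aj)^a_k&=\delta_{ai}\,k\,(Aj)^a_{k+2}+B^{ai}_{k1}\,(Aj)^i_1,\\
\partial_i\,q(j,j')&=(Aj)^i_1\,(Aj')^i_1,&
\partial_iB^{ab}_{kl}&=\delta_{ai}\,k\,B^{ab}_{k+2,l}+\delta_{bi}\,l\,B^{ab}_{k,l+2}+B^{ai}_{k1}B^{bi}_{l1}.
\end{aligned}
\end{equation}
The equations on the right are the Rauch formulae for the variation of a differential and of $B$ with the critical value $x(\cp_i)$, written in local coordinates; compare \cite{DNOPS}.

The $L_i$ commute and $\Phi$ determines $(c,q,A,B)$, so these vector fields commute. Hence \eqref{rauch}, with $\partial_i=\partial/\partial u_i$, has a unique formal solution $(c_u,q_u,A_u,B_u)$ with initial value $(1,0,\mathrm{Id},B)$. At each order in $u$, both $q_u(j,j)$ and each $(A_uj)^a_k$ involve finitely many variables. By construction
\begin{equation}\label{flow}
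\big(\be_B\,e^{\sum u_iL_i}f\big)(j)=c_u\,e^{q_u(j,j)/2}\,(\be_{B_u}f)(A_uj).
\end{equation}
Since $\om^i_1=0$, the equations give
\begin{equation}\label{orders}
(A_u\om)^i_1=\om^i_3u_i+O(u^2),\qquad q_u(\om,\om)=O(u^3),\qquad q_u(\om,\chi)=O(u^2).
\end{equation}

\begin{proposition}\label{prop:move}
Let $\chi$ be any form and put $J=\om/\hbar+\chi$. For any power series $u_1,\dots,u_N$ in $\lambda$ that are divisible by $\eps$,
\[
Z(\chi)=c_u\,e^{q_u(J,J)/2}\,(\be_{B_u}T)\big(A_uJ-\om_{(3)}/\hbar\big).
\]
\end{proposition}

\begin{proof}
Take $u_i=\eps v_i$ with indeterminates $v_i$. The point $A_uJ-\om_{(3)}/\hbar$ is admissible, and $q_u(J,J)=O(\lambda)$ by \eqref{orders}. So the right hand side is a power series in $\lambda$ whose coefficients are polynomials in the $v_i$. By the computation that gave \eqref{rauch}, its derivative in $u_i$ is the same expression with $T$ replaced by $(L_i+\hbar^{-1}\om^i_3\,\partial/\partial j^i_1)T$. The extra term comes from the shift by $\om_{(3)}/\hbar$. This vanishes by \eqref{string}. At $u=0$ the formula is \eqref{graph}.
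\end{proof}

\subsection{Integrality of the flow}

\begin{proposition}\label{prop:flow}
Suppose that $B$ has an integral prime form.
\begin{itemize}
\item[(i)] $\log c_u$ is log-integral, and $B_u$ has an integral prime form over $R[[u]]$.
\item[(ii)] If $\chi,\chi'$ are logarithmic, then $q_u(\chi,\chi')$ is log-integral and $A_u\chi$ is logarithmic over $R[[u]]$.
\item[(iii)] $A_u$ has entries in $R[[u]]$. If $\eta$ is a Cartier lift of an integral form $\om$, then $A_u\eta$ is a Cartier lift of $A_u\om$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that $e^{\sum u_iL_i}$ maps $\Gamma$ into $\Gamma[[u]]$. It is enough to treat one disc. Put $w(u)=w(1-2uw^2)^{-1/2}$, so that $\frac{d}{du}w(u)^k=k\,w(u)^{k+2}$. Under the substitution $j_k=\sum_aw_a^k$, the method of characteristics gives
\[
(e^{uL}f)(w)=f(w(u))\,\exp\Big(\frac12\sum_{a,b}\int_0^uw_a(t)w_b(t)\,dt\Big)
=f(w(u))\prod_{a,b}\Bigg(\frac{w_b\sqrt{1-2uw_a^2}+w_a\sqrt{1-2uw_b^2}}{w_a+w_b}\Bigg)^{-1/2}.
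\]
Each numerator is divisible by $w_a+w_b$. So the result is integral when $f\in\Gamma$.

By Lemma~\ref{lem:gaussian}, the left hand side of \eqref{flow} therefore lies in $R[[u]]$ whenever $f\in\Gamma$ and $j=\chi$ is logarithmic. Take $f=1$, first with $\chi=0$ and then with general $\chi$. This shows that $\log c_u$ and $q_u(\chi,\chi)$ are log-integral, and polarisation gives the same for $q_u(\chi,\chi')$. Dividing \eqref{flow} by the corresponding units, we find that $(\be_{B_u}f)(0)$ and $(\be_{B_u}f)(A_u\chi)$ lie in $R[[u]]$ for all $f\in\Gamma$. Lemma~\ref{lem:gaussian} over $R[[u]]$ completes (i) and (ii).

For (iii), apply (ii) over $R[w]$ to the form \eqref{test} on the $b$th disc. By Lemma~\ref{lem:log}, the series $\sum_lA^{ab}_{kl}w^l$ is integral, and
\[
\sum_lA^{ab}_{pk,l}\,w^l\equiv\sum_l(A^{ab}_{kl})^p\,w^{pl}\pmod p.
\]
Comparing coefficients of $w$ gives
$(A_u\om)^a_{pk}\equiv\sum_{b,l}(A^{ab}_{kl})^p\,\om^b_{pl}\equiv\big((A_u\eta)^a_k\big)^p$.
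\end{proof}

\subsection{Families of spectral curves}
Let $\xi=\sum_at_a\chi_a$, with finitely many formal variables $t_a$. Put $F_g(t)=\sum_n\om_{g,n}[\xi,\dots,\xi]/n!$, summing over the stable terms. By \eqref{orders}, the $N$ equations
\begin{equation}\label{shell}
\big(A_u(\om+\xi)\big)^i_1=0
\end{equation}
have a unique solution $u(t)$ with $u(0)=0$. Put $\om_t=A_{u(t)}(\om+\xi)$.

\begin{proposition}\label{prop:family}
We have $\partial_{t_a}\partial_{t_b}F_0(t)=q_{u(t)}(\chi_a,\chi_b)$. For $g\geq2$, $F_g(t)$ is the free energy of the local spectral curve $(\om_t,B_{u(t)})$.

Suppose that the original curve and the $\chi_a$ are integral, and that $B$ has an integral prime form. Then $u(t)$ is integral, the curve $(\om_t,B_{u(t)})$ is integral over $R[[t]]$, and its kernel has an integral prime form.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:move} with $\chi=\xi$ and $u=u(\hbar t)$, so that $A_uJ=\om_{\hbar t}/\hbar$. Use \eqref{dilaton} to absorb the change in the coefficients $\om^i_3$, and then \eqref{graph} for the new curve. After replacing $\hbar t$ by $t$, we obtain
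\[
\sum_{g\geq0}\hbar^{2g-2}F_g(t)=\frac{q_{u(t)}(\om+\xi,\om+\xi)}{2\hbar^2}+\log c_{u(t)}-\frac1{24}\sum_i\log\frac{(\om_t)^i_3}{\om^i_3}+\sum_{g\geq2}\hbar^{2g-2}F_g(\om_t,B_{u(t)}).
\]
This identifies each $F_g(t)$. By \eqref{rauch} and \eqref{shell}, the $u$-derivatives of $q_u(\om+\xi,\,\cdot\,)$ vanish at $u(t)$. Hence $\partial_{t_a}F_0=q_{u(t)}(\om+\xi,\chi_a)$, and a second differentiation gives the first formula. The integrality statements follow from Proposition~\ref{prop:flow} and the formal implicit function theorem, since the $\om^i_3$ are units.
\end{proof}

\section{Denominators of the partition function}\label{sec:proof}

Assume the hypotheses of Theorem~\ref{th:staudt}. Let $u(s)$ be the solution of \eqref{shell} for $\xi=-s\eta$. It is integral, and it satisfies
\begin{equation}\label{line}
(A_{u(s)}\om)^i_1=s\,(A_{u(s)}\eta)^i_1 .
\end{equation}

\begin{lemma}\label{lem:Y}
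For every integral form $\chi$ the series $Y_\chi$ is integral, and
\begin{equation}\label{dq}
\frac d{ds}\,q_{u(s)}(\eta,\chi)=Y_\chi,\qquad
\frac d{ds}\,q_{u(s)}(\om,\chi)=s\,Y_\chi,\qquad
\frac d{ds}\,q_{u(s)}(\om,\om)=s^2\,Y.
\end{equation}
Moreover $Y_{pr-3}\equiv Y_{r-1}^{\,p}$ modulo $p$ for all $r\geq1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:family}, $q_{u(s)}(\eta,\chi)=\sum_{n\geq1}\frac{(-s)^n}{n!}\om_{0,n+2}[\eta,\dots,\eta,\chi]$. This gives the first formula. By \eqref{rauch} it can be rewritten as
\[
Y_\chi(s)=\sum_i(A_{u(s)}\eta)^i_1\,(A_{u(s)}\chi)^i_1\,u_i'(s).
\]
This is integral, and it gives \eqref{Y0} because $u_i'(0)=\eta^i_1/\om^i_3$. The other two formulae follow from \eqref{rauch} and \eqref{line}.

For the congruence, write $q_{u(s)}(j,j')=\sum_n\frac{s^n}n\sum Q^{ab}_{n;kl}\,j^a_k\,j'^b_l$. Evaluate this on the forms $\chi(w)$ and $\chi(w')$, placed on the discs $a$ and $b$. The result is log-integral by Proposition~\ref{prop:flow}(ii). By Lemma~\ref{lem:log} the $Q^{ab}_{n;kl}$ lie in $R$, and
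\[
\sum_{k,l}Q^{ab}_{pr;kl}\,w^kw'^l\equiv\sum_{k,l}(Q^{ab}_{r;kl})^p\,w^{pk}w'^{pl}\pmod p.
\]
Hence $\sum Q^{ab}_{pr;kl}\,\om^a_k\om^b_l\equiv\big(\sum Q^{ab}_{r;kl}\,\eta^a_k\eta^b_l\big)^p$. By \eqref{dq}, the two sums are $Y_{pr-3}$ and $Y_{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:move} with $u=u(\eps)$. By \eqref{dq},
\[
\frac12q_u(J,J)=\frac1{2\hbar^2}\int_0^\eps s^2Y\,ds+\frac1\hbar\int_0^\eps sY_\chi\,ds+\frac12q_u(\chi,\chi).
\]
So the left hand side of \eqref{main} equals
\[
c_u\,e^{q_u(\chi,\chi)/2}\,(\be_{B_u}T)(j),\qquad j=A_uJ-\om_{(3)}/\hbar .
\]
The first two factors lie in $1+\lambda R[[\lambda]]$ by Proposition~\ref{prop:flow}.

The coordinates of $j$ lie in $R((\lambda))$. By \eqref{line} and $\eps/\hbar=\lambda^{-1}$,
\[
j^i_1=\lambda^{-1}(A_u\eta)^i_1+(A_u\chi)^i_1 .
\]
By Proposition~\ref{prop:flow}(ii),(iii) and Lemma~\ref{lem:log},
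\[
j^i_p=\lambda^{-p}(A_u\om)^i_p+(A_u\chi)^i_p\equiv\lambda^{-p}\big((A_u\eta)^i_1\big)^p+\big((A_u\chi)^i_1\big)^p\equiv(j^i_1)^p\pmod p .
\]
Thus $\theta(j^i)\in R((\lambda))$ on every disc.

Let $f$ be the coefficient of $\hbar^m$ in $T$. By Theorem~\ref{th:WK} it is a polynomial over $R$ in the coordinates and the functions $\theta$. The difference $\theta(j+j')-\theta(j)-\theta(j')$ is a polynomial in $j_1,j'_1$ with integer coefficients. So, as a function of $j'$, $f(j+j')$ is an $R((\lambda))$-linear combination of elements of $\Gamma$. The kernel $B_u$ has an integral prime form, so Lemma~\ref{lem:gaussian} gives
\[
(\be_{B_u}f)(j)=\big(\be_{B_u}f(j+\,\cdot\,)\big)(0)\in R((\lambda)).
\]
The point $j$ is admissible, so we may sum over $m$. We conclude that $(\be_{B_u}T)(j)\in1+\lambda R[[\lambda]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:staudt}]
Put $m(n)=(p-1)n-2p$. As $n$ runs over the integers $n\geq3$, $m(n)$ runs over the positive integers congruent to $-2$ modulo $p-1$. Also $m(n)\equiv-n$ modulo $p$, and $m(pr)=p\,m(r+2)$. Theorem~\ref{th:main} with $\chi=0$ says that
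\[
S=\sum_{m\geq1}S_m\frac{\lambda^m}m:=\sum_{g\geq2}F_g\,\lambda^{p(2g-2)}-\sum_{n\geq3}\frac{Y_{n-3}}{2n}\,\lambda^{m(n)}
\]
is log-integral. So $S_m\in R$ and $S_{pm}\equiv S_m^p$ modulo $p$.

Suppose that $p-1\nmid2g$, and write $2g-2=p^em_0$ with $p\nmid m_0$. No number $p^km_0$ has the form $m(n)$. Hence $S_{m_0}=0$, and so $p(2g-2)F_g=S_{p^{e+1}m_0}\equiv0$ modulo $p$. This is (i). For (iii), extend $\sigma$ by $\sigma(\lambda)=\lambda^p$ and take the coefficient of $\lambda^{p^2(2g-2)}$ in the integral series $S-\sigma(S)/p$.

For (ii), we claim that $S_{m(n)}\equiv\frac12Y_{n-3}$ modulo $p$ for all $n\geq3$. If $p\nmid n$, then $S_{m(n)}=-m(n)Y_{n-3}/(2n)$ and the claim is clear. If $n=pr$, then induction and Lemma~\ref{lem:Y} give
\[
S_{m(pr)}\equiv S_{m(r+2)}^{\,p}\equiv\tfrac12Y_{r-1}^{\,p}\equiv\tfrac12Y_{pr-3}.
\]
Now let $2g=(p-1)r$, so that $m(pr)=p(2g-2)$. The claim reads
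\[
p(2g-2)F_g-\frac{g-1}{r}\,Y_{pr-3}\ \in\ \tfrac12Y_{pr-3}+pR .
\]
Multiplying by $2g$ gives $p\,b_{2g}\in(1-p+pg)\,Y_{pr-3}+pgR$. This is the first congruence, and the second follows from Lemma~\ref{lem:Y}. The last assertion holds because $v(d_g)=1+v(g)$ when $p-1\mid2g$.
\end{proof}

\section{Compact spectral curves and Hurwitz Frobenius manifolds}\label{sec:compact}

\subsection{The Bergman kernel of an ordinary curve}
Theorem~\ref{th:compact}(i) follows from the next proposition. It is a version for curves of the canonical splitting of Mazur and Tate \cite{MT83}, and in genus one it corresponds to their $p$-adic sigma function \cite{MT91}. We include a proof.

\begin{proposition}\label{prop:ordinary}
Let $\Sigma$ be a smooth projective curve over $W$ with ordinary reduction. Given finitely many $W$-points $P_i$ that are distinct modulo $p$, there is a Bergman kernel with an integral prime form on the discs at these points.
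\end{proposition}

\begin{proof}
Let $\gamma$ be the genus of $\Sigma$, and let $B_0$ be any Bergman kernel over $W[1/p]$. We consider divisors $E$ that are integer combinations of differences $(z)-(P)$, where $P$ is the centre of a disc and $z$ is an integral power series without constant term in some formal variables.

Suppose that $E$ is principal. Then $E=\operatorname{div}f$, where $f$ is congruent to $1$ modulo the variables and is an integral unit on every disc not involved in $E$. The coefficients of $\log f$ are rational functions with poles only at the centres. Near a centre, with coordinate $t$, the function $\log f$ is a combination of terms $\log(1-z/t)$ plus a regular function. The residue theorem for $\log f\cdot B_0(\,\cdot\,,w)$ therefore gives
\begin{equation}\label{recip}
\int_EB_0(\,\cdot\,,w)=d\log f(w).
\end{equation}
So $\int_E\int_{E'}B_0$ is log-integral whenever $E$ is principal and $E'$ involves only other discs.

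The reduction is ordinary, so the formal group of the Jacobian is $\widehat{\mathbb G}_m^\gamma$. Let $a=(a_1,\dots,a_\gamma)$ be its coordinates and put $\ell_\mu(a)=\log(1+a_\mu)$. The $d\ell_\mu$ pull back to holomorphic differentials $\varpi_\mu$ on $\Sigma$. Choose $2\gamma$ further points, distinct modulo $p$ from each other and from the $P_i$, which form two divisors of degree $\gamma$ that are non-special modulo $p$. The Abel map identifies the product of the discs at either divisor with the formal group. We obtain divisors $D(a)$ and $D'(b)$, on disjoint sets of discs, which represent the classes $a$ and $b$. By \eqref{recip}, the series
\[
H(a,b)=\int_{D(a)}\int_{D'(b)}B_0
\]
is additive in each argument modulo log-integral series.

Extend the Frobenius $\sigma$ of $W$ by $\sigma(1+a_\mu)=(1+a_\mu)^p$, and likewise for $b$. It commutes with the group law. By Lemma~\ref{lem:log}, $H'=H-\sigma(H)/p$ is additive in each argument modulo integral series.

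A series in $a$ without constant term that is additive modulo integral series is a $W[1/p]$-combination of the $\ell_\mu$ plus an integral series. Indeed, its differential becomes integral once we subtract the combination with the same linear term, and the $\ell_\mu$ span the Dieudonn\'e module of $\widehat{\mathbb G}_m^\gamma$ \cite[Section~5]{Katz81}. Thus $H'=\sum_\mu\ell_\mu(a)h_\mu(b)$ modulo integral series. No non-zero combination of the $\ell_\mu$ is integral, so each $h_\mu$ is exactly additive. Hence $h_\mu=\sum_\nu C_{\mu\nu}\ell_\nu$ for a matrix $C$.

Put $\kappa=\sum_{n\geq0}p^n\sigma^n(C)$ and $H''=H-\sum\kappa_{\mu\nu}\ell_\mu(a)\ell_\nu(b)$. Then $H''-\sigma(H'')/p$ is integral, and $H''$ has no terms of degree less than $2$. If $H_n$ is the lowest homogeneous part of $H''$, then $H_n-p^{n-1}H_n^\sigma$ is integral, where $\sigma$ acts on coefficients. As $n\geq2$, $H_n$ is integral. Subtracting $\log(1+H_n)$ and repeating, we see that $H''$ is log-integral.

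Finally let $a(z)$ and $b(w)$ be the classes of $(z)-(P_i)$ and $(w)-(P_j)$. Apply \eqref{recip} to $(z)-(P_i)-D(a(z))$ and then to $(w)-(P_j)-D'(b(w))$. Modulo log-integral series we obtain
\[
\int_{P_i}^z\int_{P_j}^w\Big(B_0-\frac{\delta_{ij}\,dz\,dw}{(z-w)^2}\Big)\equiv H(a(z),b(w))\equiv\sum_{\mu,\nu}\kappa_{\mu\nu}\int_{P_i}^z\varpi_\mu\int_{P_j}^w\varpi_\nu .
\]
For $i=j$, the first function $f(w)$ is $1-z/w$ times an integral unit, and this factor accounts for the subtracted double pole. So $B_0-\sum\kappa_{\mu\nu}\varpi_\mu\otimes\varpi_\nu$ has an integral prime form. The same is then true of its transpose, and of the mean of the two, which is symmetric.
\end{proof}

\subsection{Arbitrary kernels}

\begin{proof}[Proof of Theorem~\ref{th:compact}(ii)]
Let a superscript $0$ refer to the local curve with the same $\om$ and with all $B^{ij}_{kl}=0$. Theorems~\ref{th:staudt} and \ref{th:main} apply to it. By \eqref{Y0}, the statement holds for $F^0_g$. It remains to show that $F_g-F_g^0\in W$ for $2g\leq p-1$.

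By \eqref{graph} and Wick's formula, $F_g-F^0_g$ is a sum over stable graphs of genus $g$ with at least one edge, each divided by the order of its automorphism group. The edge weights are the $B^{ij}_{kl}$. The vertex weights are the numbers $\om^0_{h,n}[z^{k_1-1}dz,\dots,z^{k_n-1}dz]$ with $n\geq1$ and $e:=2h-2+n\leq p-3$. Such a graph has fewer than $p$ vertices, each of valence less than $p$, so it has no automorphism of order $p$. It therefore suffices to prove that the vertex weights are integral.

By Theorem~\ref{th:main}, for logarithmic $\chi$ the series
\[
S=\log Z^0(\chi)-\log Z^0(0)-\frac1\hbar\int_0^\eps s\,Y^0_\chi\,ds
\]
is log-integral. The last term involves only the exponents $(p-1)n-p$ with $n\geq2$. These are at least $p-2$, and the first multiple of $p$ among them is $p(p-2)$. So for $e\leq p-3$ we have $S_e=0$, and hence $S_{pe}\equiv0$ modulo $p$. This means that
\[
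\sum_{2h-2+n=e,\ n\geq1}\frac1{n!}\,\om^0_{h,n}[\chi,\dots,\chi]
\]
is integral. Take $\chi=\sum_{a=1}^nm_a\chi(w_a)$ with $m_a\in\bz$. We get a polynomial in the $m_a$ of degree less than $p$ with integral values, and so with integral coefficients. The coefficient of $m_1\cdots m_n\,w_1^{k_1}\cdots w_n^{k_n}$ is the vertex weight.
\end{proof}

\begin{example}
Take the elliptic curve $y^2=P(x)=x^3+ax+b$ with $a,b\in\bz$, and any Bergman kernel defined over $\bq$. Let $c_p$ be the coefficient of $x^{p-1}$ in $P^{(p+1)/2}$. Then $\eta=c_p\,dx/y$ is a Cartier lift of $y\,dx$, and $Y_0=4c_p^3\sum_{P(e)=0}P'(e)^{-2}$. So for almost all primes, ordinary or not,
\[
p\,F_{(p-1)/2}\equiv\frac{8a\,c_p^3}{4a^3+27b^2}\pmod p .
\]
\end{example}

\subsection{Rational spectral curves}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Write $y\,dx=\eta+dh$, where $h$ is a rational function and $\eta=\sum r_a\,d\log(z-z_a)$ with $r_a\in\bq$. Choose a multiple $D$ of $210$ such that, for every $p\nmid D$, the curve has good reduction, $h$ is integral on the discs, and $\eta$ is logarithmic on them. Then $\om^i_{pk}\equiv\eta^i_{pk}\equiv(\eta^i_k)^p$. So the same $\eta$ is a Cartier lift at every $p\nmid D$.

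The first statement now follows from Theorems~\ref{th:staudt} and \ref{th:compact}(i), together with $Y_m^p\equiv Y_m$. The rational number $Y_{r-1}$ is determined by its residues modulo almost all primes, and these are read off from the $F_{r(p-1)/2}$. If $y\,dx$ is exact then $\eta=0$. If it has only simple poles then $\eta=\om$. In both cases $u(s)=0$ and $Y=0$, so Theorem~\ref{th:main} gives the last statement.
\end{proof}

\subsection{Primary invariants}
Let $(\Sigma,x)$ be a point of a Hurwitz space, defined over $W$, with $\Sigma$ smooth and of ordinary reduction. Suppose that the $\cp_i$ and the poles $\infty_j$ of $x$ are $W$-points that are distinct modulo $p$. Suppose also that, in integral coordinates, $x=x(\cp_i)+z^2/2$ at $\cp_i$ and $x=\zeta^{-\mu_j}$ at $\infty_j$. Let $B$ be the kernel given by Proposition~\ref{prop:ordinary} for all these points. Take a primary differential of the second kind,
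\[
dy=\Res_{\infty_j}x^{k/\mu_j}B,\qquad1\leq k\leq\mu_j,
\]
whose values at the $\cp_i$ are units. These are types (1) and (2) in the list of \cite{DNOPS}; we do not treat the other types.

Embed $W$ in $\mathbb C$. The poles of $dx$ dominate those of $dy$. So by \cite{DNOPS} there is a semisimple cohomological field theory $I_{g,n}$, with normalised canonical basis $e_1,\dots,e_N$, such that up to signs
\begin{equation}\label{cohft}
\om_{g,n}=\sum_{i_a,k_a}\int_{\Mbar_{g,n}}I_{g,n}(e_{i_1},\dots,e_{i_n})\prod_{a=1}^n\psi_a^{k_a}\ \bigotimes_{a=1}^nV^{i_a}_{k_a},\qquad
V^i_0=B(\cp_i,\cdot),\quad V^i_{k+1}=d\Big(\frac{V^i_k}{dx}\Big).
\end{equation}
For rational $\Sigma$ this is the theory of Dubrovin's Hurwitz Frobenius manifold. In positive genus, the kernel normalised on $\mathcal A$-cycles is replaced by $B$, as in Shramchenko's deformations \cite{Shr}.

\begin{theorem}\label{th:hurwitz}
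For $g\geq2$ and all $n_1,\dots,n_N\geq0$ with sum $n$,
\[
\frac{(g-1)\,d_g}{n_1!\cdots n_N!}\int_{\Mbar_{g,n}}I_{g,n}\big(e_1^{\otimes n_1}\otimes\dots\otimes e_N^{\otimes n_N}\big)\ \in\ W.
\]
\end{theorem}

\begin{proof}
If $\sum B^{ij}_{kl}z^kw^l/(kl)$ is log-integral, then its derivative in $w$ is integral, so $B^{ij}_{kl}/k\in W$. It follows that $dy$ has an integral primitive on each disc. It follows too that $V^i_0$ has local primitives $\xi_i$ that are integral Laurent series, with polar part $-1/z$ at $\cp_i$. The forms $\chi_i=-\xi_i\,dx$ are then regular and integral, and $V^j_0[\chi_i]=\delta_{ij}$.

Integration by parts gives $V^j_{k+1}[\chi_i]=\sum_a\Res_{\cp_a}\xi_iV^j_k$. For $k=0$ this vanishes because $B$ is symmetric. For $k\geq1$ it equals $-\sum_a\Res_{\cp_a}V^i_0V^j_{k-1}/dx$, which vanishes by the residue theorem.

By \eqref{cohft}, the primary invariants are therefore the numbers $\pm\om_{g,n}[\chi_{i_1},\dots,\chi_{i_n}]$. Their generating series is $F_g(t)$ for the family $\sum_it_i\chi_i$. By Proposition~\ref{prop:family}, Theorem~\ref{th:staudt} applies to $F_g(t)$ over $W[[t]]$. Hence $(g-1)\,d_g\,F_g(t)\in W[[t]]$.
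\end{proof}

\end{document}
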